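\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}
\title{Torsional rigidity lost to a Brownian fracture:\\ two-sided bounds for arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda\subset\R^3$ be an open set of finite measure with torsion function $v_\Lambda$. We remove from $\Lambda$ a Brownian path that has a uniform starting point and is stopped at the boundary. We prove that the expected loss of torsional rigidity lies between $\sqrt6\,\pi$ and $48$ times the mean value of $v_\Lambda^{5/2}$, and that it agrees within a factor $2$ with a capacity for the squared Green function. For a cylinder of length $L$ with any bounded cross-section, the expected loss increases to a limit as $L\to\infty$, and has a two-term expansion with an exponentially small remainder. For a disc of radius $R$ the limit is $cR^5$ with $\sqrt6\,\pi/112\le c\le\pi/16$. The previous bounds on $c$, due to van den Berg and den Hollander, differ by a factor of more than $10^4$.

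\medskip\noindent
{\it AMS subject classifications.} 35J20, 60J45, 60J65.
\end{abstract}

\section{Introduction}\label{sec1}

Section \ref{s11} describes the problem and what is known about it, and Section \ref{s12} collects the tools. The results are stated in Section \ref{s13}. Section \ref{s14} compares them with earlier work and explains the layout of the proofs.

\subsection{Background and motivation}\label{s11}

Let $\beta$ and $\bar\beta$ be independent Brownian motions in $\R^3$ with generator $\Delta$. We write $\PP_y$ for the law of $\beta$ started at $y$, $\bar\PP_x$ for the law of $\bar\beta$ started at $x$, and $\PP_{x,y}$ for the product law. Expectations are denoted accordingly. For a non-empty open set $\Lambda\subset\R^3$, let $\tau$ and $\bar\tau$ be the two exit times from $\Lambda$. The \emph{torsion function} and the \emph{torsional rigidity} of $\Lambda$ are
\[
v_\Lambda(x)=\bar\E_x[\bar\tau],\qquad \cT(\Lambda)=\int_\Lambda dx\,v_\Lambda(x).
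\]
The \emph{Brownian fracture} is the set $\fB(\Lambda)=\beta[0,\tau)$, which is relatively closed in $\Lambda$. When the Lebesgue measure $|\Lambda|$ is finite, the expected loss of torsional rigidity is
\[
\fT(\Lambda)=\frac1{|\Lambda|}\int_\Lambda dy\,\E_y\big[\cT(\Lambda)-\cT(\Lambda-\fB(\Lambda))\big].
\]

This quantity was introduced by van den Berg and den Hollander \cite{BH} for cylinders $\Omega_L=(-L/2,L/2)\times\Omega$, with $\Omega\subset\R^2$ open and bounded. A related problem on the torus is treated in \cite{BBH}. As in \cite{BH}, we mark planar quantities with a prime, so that $v'_\Omega$, $\cT'(\Omega)$ and $\lambda_1'(\Omega)$ are the torsion function, the torsional rigidity and the first Dirichlet eigenvalue of $\Omega$. We write $|\Omega|$ for its area. It is proved in \cite{BH} that
\begin{equation}\label{old1}
\fT(\Omega_L)\le6\lambda_1'(\Omega)^{-1/2}\cT'(\Omega),\qquad
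\limsup_{L\to\infty}\fT(\Omega_L)\le4\lambda_1'(\Omega)^{-1/2}\cT'(\Omega).
\end{equation}
For the disc $\Omega=D_R$ of radius $R$, it is also proved there that $\fT(\Omega_L)\to cR^5$. If the starting point is instead uniform on the axis, then the limit is $c'R^5$. The bounds obtained for these two constants are, approximately,
\begin{equation}\label{old2}
0.386\times10^{-5}\,\kappa\le c\le0.653,\qquad 0.204\times10^{-2}\,\kappa\le c'\le1.112,
\end{equation}
where $\kappa\le4\pi$ is the expected capacity of a Brownian path run from the centre of the unit ball to its boundary. The order of magnitude of $c$ is left open in \cite{BH}. For other cross-sections, neither a lower bound nor the existence of the limit is established.

\subsection{Preliminaries}\label{s12}

We refer to \cite{FOT,PS} for the potential theory used below. Let $G=G_\Lambda$ be the Dirichlet Green function of $-\Delta$ in $\Lambda$. We abbreviate $v=v_\Lambda$, and extend $v$ by $0$ to $\R^3$. Then $v(x)=\int_\Lambda dz\,G(x,z)$. If $h\ge0$ is superharmonic in $\Lambda$, then $h(\beta(s))\mathbf 1_{\{s<\tau\}}$ is a supermartingale whenever $h(\beta(0))<\infty$.

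Suppose that $|\Lambda|<\infty$. Then $v$ is bounded, smooth and positive in $\Lambda$, belongs to $H_0^1(\Lambda)$, and satisfies
\begin{equation}\label{weak}
\int_\Lambda dx\,\nabla v\cdot\nabla\phi=\int_\Lambda dx\,\phi,\qquad\phi\in H_0^1(\Lambda).
\end{equation}
For $K$ relatively closed in $\Lambda$, put $\cD_\Lambda(K)=\cT(\Lambda)-\cT(\Lambda-K)$. Expanding the square, and using \eqref{weak} for $\Lambda$ and for $\Lambda-K$, we see that
\begin{equation}\label{var}
\cD_\Lambda(K)=\min_{w\in H_0^1(\Lambda-K)}\int_\Lambda dx\,|\nabla(v-w)|^2,
\end{equation}
with the minimum attained at $w=v_{\Lambda-K}$.

For any open $\Lambda$, define the \emph{first intersection times}
\[
\sigma=\inf\{s<\tau\colon\,\beta(s)\in\bar\beta[0,\bar\tau)\},\qquad
\bar\sigma=\inf\{t<\bar\tau\colon\,\bar\beta(t)\in\beta[0,\tau)\},
\]
and the \emph{first intersection points} $W=\beta(\sigma)$ and $\bar W=\bar\beta(\bar\sigma)$. If the two stopped paths are disjoint, then every function of $W$ or $\bar W$ is taken to be $0$. The strong Markov property of $\bar\beta$ at $\bar\sigma$ gives
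\begin{equation}\label{markov}
\E_y\big[v_\Lambda(x)-v_{\Lambda-\fB(\Lambda)}(x)\big]=\E_{x,y}\big[v_\Lambda(\bar W)\big].
\end{equation}

\subsection{Main theorems}\label{s13}

The first theorem determines the order of the expected loss, with no assumption on the shape or the regularity of $\Lambda$.

\begin{theorem}\label{T1}
If $\Lambda\subset\R^3$ is open with $0<|\Lambda|<\infty$, then
\[
\frac{\sqrt6\,\pi}{|\Lambda|}\int_\Lambda dx\,v_\Lambda(x)^{5/2}\le\fT(\Lambda)\le\frac{48}{|\Lambda|}\int_\Lambda dx\,v_\Lambda(x)^{5/2}.
\]
\end{theorem}

The gap narrows to a factor $2$ if we use the Green function. Define
\[
\cI(f)=\int_\Lambda dx\int_\Lambda dz\,v(x)f(x)\,G(x,z)^2f(z),\qquad
\cS(\Lambda)=\sup_f\frac1{\cI(f)}\Big(\int_\Lambda dx\,f(x)v(x)^2\Big)^2,
\]
where the supremum runs over the bounded measurable $f\ge0$ on $\Lambda$ that do not vanish almost everywhere.

\begin{theorem}\label{T2}
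If $\Lambda\subset\R^3$ is open with $0<|\Lambda|<\infty$, then
\[
\tfrac12\,\cS(\Lambda)\le|\Lambda|\,\fT(\Lambda)\le\cS(\Lambda).
\]
\end{theorem}

The remaining theorems concern cylinders. Let $j_0=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$.

\begin{theorem}\label{T3}
Let $\Omega\subset\R^2$ be non-empty, open and bounded.
\begin{enumerate}
\item[\textup{(i)}] The map $L\mapsto\fT(\Omega_L)$ is non-decreasing. There are $c(\Omega),b(\Omega)\in(0,\infty)$ such that, for every $0<\gamma<\frac12\lambda_1'(\Omega)^{1/2}$,
\[
\fT(\Omega_L)=c(\Omega)-\frac{b(\Omega)}L+O(e^{-\gamma L}),\qquad L\to\infty.
\]
\item[\textup{(ii)}] The limit satisfies
\[
\frac{\sqrt6\,\pi}{|\Omega|}\int_\Omega dx'\,v'_\Omega(x')^{5/2}\le c(\Omega)\le\frac{48}{|\Omega|}\int_\Omega dx'\,v'_\Omega(x')^{5/2}.
\]
\item[\textup{(iii)}] For all $L>0$,
\[
\fT(\Omega_L)\le\frac{50}{\lambda_1'(\Omega)|\Omega|}\,\lambda_1'(\Omega)^{-1/2}\cT'(\Omega)
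\le\frac{50}{\pi j_0^2}\,\lambda_1'(\Omega)^{-1/2}\cT'(\Omega).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T4}
The constants $c=c(D_1)$ and $c'$ satisfy
\[
0.0687\ldots=\frac{\sqrt6\,\pi}{112}\le c\le\frac\pi{16}=0.1963\ldots,
\]
\[
0.156\ldots=\frac{9\pi}{128\sqrt2}\le c'\le\frac{9\pi}{32}=0.883\ldots.
\]
\end{theorem}

\subsection{Discussion and outline}\label{s14}

Since $50/(\pi j_0^2)<2.76$, Theorem \ref{T3}(iii) improves both bounds in \eqref{old1} for every cross-section. The gain is of order $\lambda_1'(\Omega)|\Omega|$, which can be arbitrarily large. For example, if $\Omega=(0,1)\times(0,a)$, then the bounds in \eqref{old1} grow linearly as $a\to\infty$, whereas $c(\Omega)$ stays between two positive constants. By Theorem \ref{T3}(ii), only a bounded factor remains to be gained for any $\Omega$. Theorem \ref{T4} improves all four bounds in \eqref{old2}. It locates $c$ within a factor $7/\sqrt6<2.86$, and so shows that $c$ is of order $10^{-1}$.

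Several ideas in the proofs come from earlier work. It is standard to bound the capacity of a Brownian path from below by means of its occupation measure, and from above by means of the volume of its neighbourhoods; see Pemantle, Peres and Shapiro \cite{PPS}. Trial functions that depend on a distance are classical \cite{PSz}. Here we let their range vary with $v^{1/2}$, which is what produces the power $5/2$. Theorem \ref{T2} is a two-path counterpart of the factor $2$ estimate of Benjamini, Pemantle and Peres \cite{BPP} for one path and a fixed set. Capacity estimates for intersections of several paths, obtained by controlling the energy of a suitably chosen intersection point, are due to Fitzsimmons and Salisbury \cite{FS,S}. Proposition \ref{key} below follows that line of thought, but we have not found the inequality itself in the literature. Lemma \ref{A1} uses the level-set comparison of Payne and Rayner \cite{PR} and Chiti \cite{C}. For relations between $L^p$ norms of the torsion function and the first eigenvalue, see also \cite{BK}.

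We do not determine the exact value of $c$, and we do not claim that the constants in Theorems \ref{T1} and \ref{T2} are optimal. We also leave open whether the disc maximises $c(\Omega)$ among cross-sections of given area. Theorem \ref{T3}(ii) and Talenti's comparison theorem \cite{T} give only $c(\Omega)\le\frac37(|\Omega|/\pi)^{5/2}$.

Theorem \ref{T1} is proved in Section \ref{sec2}. Section \ref{sec3} contains an inequality for the first intersection points, which is the key to the upper bounds in Theorems \ref{T2} and \ref{T4}. Theorems \ref{T2}--\ref{T4} are proved in Section \ref{sec4}. Two estimates for Green functions are deferred to Appendix \ref{app}.

\section{Proof of Theorem \ref{T1}}\label{sec2}

{\it Proof of the lower bound.}
Let $f\ge0$ be bounded and measurable. Put $K=\fB(\Lambda)$ and
\[
\mu=\int_0^\tau ds\,f(\beta(s))\,\delta_{\beta(s)}.
\]
This is an almost surely finite measure carried by $K$. By the Markov property,
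\begin{align*}
\E_y\Big[\int\mu(dx)\,v(x)\Big]&=\int_\Lambda dx\,G(y,x)f(x)v(x),\\
\E_y\Big[\iint\mu(dx)\mu(dz)\,G(x,z)\Big]&=2\int_\Lambda dx\,G(y,x)f(x)\int_\Lambda dz\,G(x,z)^2f(z).
\end{align*}
The last expression is finite by Lemma \ref{A1}. Hence, almost surely, the potential $G\mu$ belongs to $H_0^1(\Lambda)$ and has Dirichlet integral $\iint d\mu\,d\mu\,G$. Since $G\mu$ is harmonic in $\Lambda-K$, it is orthogonal to $H_0^1(\Lambda-K)$ in the Dirichlet inner product. With $u=v-v_{\Lambda-K}$, we therefore get from \eqref{weak} that
\[
\int_\Lambda dx\,\nabla u\cdot\nabla G\mu=\int_\Lambda dx\,G\mu=\int d\mu\,v.
\]
We now use \eqref{var} and $|\nabla u|^2\ge2\nabla u\cdot\nabla G\mu-|\nabla G\mu|^2$, and take expectations. This gives
\begin{equation}\label{lowy}
\E_y\big[\cD_\Lambda(\fB(\Lambda))\big]\ge2\int_\Lambda dx\,G(y,x)f(x)\Big(v(x)-\int_\Lambda dz\,G(x,z)^2f(z)\Big).
\end{equation}
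Integrating over $y$, replacing $f$ by $af$ and optimising over $a>0$, we obtain
\begin{equation}\label{low}
|\Lambda|\,\fT(\Lambda)\ge\frac1{2\cI(f)}\Big(\int_\Lambda dx\,f(x)v(x)^2\Big)^2.
\end{equation}

Choose $f=v^{1/2}$. By the inequality $v(x)^{3/2}v(z)^{1/2}\le\frac34v(x)^2+\frac14v(z)^2$, the symmetry of $G$ and Lemma \ref{A1},
\[
\cI(v^{1/2})\le\int_\Lambda dx\,v(x)^2\int_\Lambda dz\,G(x,z)^2\le\frac{\sqrt6}{12\pi}\int_\Lambda dx\,v(x)^{5/2}.
\]
Substitution into \eqref{low} yields the lower bound. \qed

\medskip\noindent
{\it Proof of the upper bound.} There are 3 Steps.

\step{1}
Let $K\ne\emptyset$ be relatively closed in $\Lambda$, and let $d(x)=\mathrm{dist}(x,K)$. We claim that
\begin{equation}\label{det}
\cD_\Lambda(K)\le\int_\Lambda dx\,v(x)\,\psi\big(d(x)v(x)^{-1/2}\big),\qquad\psi(s)=4(1-s)_+^2+\tfrac43(1-s)_+^3.
\end{equation}
To see this, put
\[
q=(v^{1/2}-d)_+,\qquad u=q^2,\qquad\phi=\tfrac43q^3v^{-1/2}.
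\]
These functions are locally Lipschitz in $\Lambda$, and almost everywhere
\[
\nabla u=\frac q{v^{1/2}}\nabla v-2q\nabla d,\qquad
\nabla\phi=\Big(\frac{2q^2}v-\frac{2q^3}{3v^{3/2}}\Big)\nabla v-\frac{4q^2}{v^{1/2}}\nabla d.
\]
Since $q\le v^{1/2}$ and $|\nabla d|\le1$, both gradients are square integrable. As $0\le u\le v$ and $0\le\phi\le\frac43v$, it follows that $u,\phi\in H_0^1(\Lambda)$. Moreover, $0\le v-u\le2\|v\|_\infty^{1/2}d$. Hence $(v-u-\epsilon)_+$ vanishes within a fixed positive distance of $K$ for each $\epsilon>0$. Letting $\epsilon\downarrow0$, we find that $v-u\in H_0^1(\Lambda-K)$.

The coefficient of $\nabla v$ in $\nabla\phi$ is at least $q^2/v$. Therefore
\[
|\nabla u|^2=\frac{q^2}v|\nabla v|^2-\frac{4q^2}{v^{1/2}}\nabla v\cdot\nabla d+4q^2|\nabla d|^2\le\nabla v\cdot\nabla\phi+4q^2.
\]
By \eqref{var} with $w=v-u$, and by \eqref{weak}, we get $\cD_\Lambda(K)\le\int_\Lambda dx\,(\phi+4q^2)$. This is \eqref{det}.

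\step{2}
We take $K=\fB(\Lambda)$ and average the integrand in \eqref{det}. Fix $x\in\Lambda$. Put $R=2v(x)^{1/2}$, and let $B$ be the open ball with centre $x$ and radius $R$. Define
\[
\zeta(r)=\Big(\frac1r-\frac3{2R}+\frac{r^2}{2R^3}\Big)\mathbf 1_{\{r<R\}},\qquad
h(y)=\zeta(|y-x|)+\frac3{R^3}\int_{B\cap\Lambda}dz\,G(y,z).
\]
The function $\zeta$ is non-increasing and $\zeta(R)=\zeta'(R)=0$. Also, $-\Delta\zeta(|\cdot-x|)=4\pi\delta_x-3R^{-3}\mathbf 1_B$. Thus $h$ is non-negative and superharmonic in $\Lambda$, and $h(y)\ge\zeta(r)$ when $|y-x|\le r$. Optional stopping gives
\[
\PP_y\big(d(x)<r\big)\le\frac{h(y)}{\zeta(r)},\qquad0<r<R.
\]
Furthermore,
\[
\int_\Lambda dy\,h(y)\le\frac{2\pi R^2}5+\frac3{R^3}\int_Bdz\,v(z),
\qquad
\zeta\big(sv(x)^{1/2}\big)=\frac{(2-s)^2(4+s)}{16s\,v(x)^{1/2}}
\]
for $0<s<1$. On this interval $-\psi'(s)=4(1-s)(3-s)$. Hence
\begin{align}
\int_\Lambda dy\,\E_y\Big[v(x)\,\psi\big(d(x)v(x)^{-1/2}\big)\Big]
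&=v(x)\int_0^1ds\,(-\psi'(s))\int_\Lambda dy\,\PP_y\big(d(x)<sv(x)^{1/2}\big)\nonumber\\
&\le A\,\Big(\frac{8\pi}5v(x)^{5/2}+\frac38\int_{\{|z|<2v(x)^{1/2}\}}dz\,v(x+z)\Big),\label{avg}
\end{align}
where
\begin{align*}
A&=64\int_0^1ds\,\frac{s(1-s)(3-s)}{(2-s)^2(4+s)}
=64\int_0^1ds\,\Big(1-\frac1{3(2-s)^2}+\frac1{9(2-s)}-\frac{35}{9(4+s)}\Big)\\
&=64\Big(\frac56+\frac19\log2-\frac{35}9\log\frac54\Big)=2.7244\ldots.
\end{align*}

\step{3}
For $z\ne0$, let $V_z=\{x\colon\,v(x)>|z|^2/4\}$. Among the sets of measure $|V_z|$, the level set $V_z$ maximises the integral of $v$. In particular, $\int_{V_z}dx\,v(x+z)\le\int_{V_z}dx\,v(x)$. Integration over $z\in\R^3$ gives
\[
\int_\Lambda dx\int_{\{|z|<2v(x)^{1/2}\}}dz\,v(x+z)\le\frac{32\pi}3\int_\Lambda dx\,v(x)^{5/2}.
\]
Together with \eqref{det} and \eqref{avg}, this shows that
\[
|\Lambda|\,\fT(\Lambda)\le\frac{28\pi A}5\int_\Lambda dx\,v(x)^{5/2}.
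\]
Since $28\pi A/5=47.93\ldots$, the proof is complete. \qed

\section{Key proposition}\label{sec3}

Neither $W$ nor $\bar W$ is obtained by stopping both paths without looking into the future of one of them. The following proposition shows that, on average, the two points nevertheless obey the bound that optional stopping would give.

\begin{proposition}\label{key}
Let $\Lambda\subset\R^3$ be open, and let $h\ge0$ be bounded, continuous and superharmonic in $\Lambda$. Then
\begin{equation}\label{keyh}
\E_{x,y}\big[h(W)^2+h(\bar W)^2\big]\le2h(x)h(y),\qquad x,y\in\Lambda.
\end{equation}
Consequently, for $z\in\Lambda-\{x,y\}$,
\begin{equation}\label{keyG}
\E_{x,y}\big[G(W,z)^2+G(\bar W,z)^2\big]\le2G(x,z)G(y,z).
\end{equation}
\end{proposition}

\begin{proof}
We get \eqref{keyG} from \eqref{keyh} by taking $h=G(\cdot,z)\wedge M$ and letting $M\to\infty$. The proof of \eqref{keyh} has 4 Steps.

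\step{1}
Exhaust $\Lambda$ by an increasing sequence of relatively compact open sets $\Lambda_n\ni y$. Let $\tau_n$ be the minimum of $n$ and the exit time of $\beta$ from $\Lambda_n$. Fix $n$ and $N$. For $0\le i\le N$, put
\[
s_i=in/N,\qquad K_i=\beta[0,s_i\wedge\tau_n],\qquad X_i=h(\beta(s_i\wedge\tau_n)).
\]
Let $\omega_N$ be the largest oscillation of $s\mapsto h(\beta(s\wedge\tau_n))$ over one of the intervals $[s_{i-1},s_i]$. Then $\omega_N\to0$ boundedly as $N\to\infty$.

Let $Y_t=h(\bar\beta(t))\mathbf 1_{\{t<\bar\tau\}}$, with $Y_\infty=0$, and let $T_i$ be the first entrance time of $\bar\beta$ into $K_i$. Define
\[
Z_i=Y_{T_i},\qquad U_i=\bar\E_x[Z_i],
\]
with $K_{-1}=\emptyset$, $T_{-1}=\infty$ and $Z_{-1}=U_{-1}=0$. Note that $U_i$ depends only on the path $\beta$ up to time $s_i$.

\step{2}
Fix $\beta$, and let $(\bar{\mathcal F}_t)$ be the filtration of $\bar\beta$. Since $T_i\le T_{i-1}$ and $Y$ is a non-negative supermartingale,
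\[
\xi_i=Z_i-\bar\E_x\big[Z_{i-1}\mid\bar{\mathcal F}_{T_i}\big]\ge0,\qquad
0\le U_0\le\dots\le U_N\le h(x).
\]
The event $\{T_i=T_{i-1}\}$ belongs to $\bar{\mathcal F}_{T_i}$, and $\xi_i=0$ on this event. On its complement we have $\bar\beta(T_i)\in K_i-K_{i-1}$, so that $Z_i\le X_i+\omega_N$. Hence
\begin{equation}\label{onestep}
\bar\E_x\big[Z_i(Z_i-Z_{i-1})\big]=\bar\E_x[Z_i\xi_i]\le(X_i+\omega_N)(U_i-U_{i-1}).
\end{equation}
Let $Z_*=Z_J$, where $J$ is the least index with $T_J<\bar\tau$, and let $Z_*=0$ if there is no such index. Since $Z_{J-1}=0$,
\[
2\sum_{i=0}^NZ_i(Z_i-Z_{i-1})=Z_N^2+\sum_{i=0}^N(Z_i-Z_{i-1})^2\ge Z_N^2+Z_*^2.
\]
Summing \eqref{onestep}, we therefore obtain
\begin{equation}\label{summed}
\tfrac12\,\bar\E_x\big[Z_N^2+Z_*^2\big]\le\sum_{i=0}^NX_i(U_i-U_{i-1})+\omega_Nh(x).
\end{equation}

\step{3}
Summation by parts turns the sum in \eqref{summed} into
\[
h(x)X_0-\big(h(x)-U_N\big)X_N+\sum_{i=1}^N\big(h(x)-U_{i-1}\big)(X_i-X_{i-1}).
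\]
Under $\PP_y$, the sequence $(X_i)$ is a non-negative supermartingale with $X_0=h(y)$. The factor $h(x)-U_{i-1}$ is non-negative and is determined at time $s_{i-1}$. It follows that
\begin{equation}\label{almost}
\E_{x,y}\big[Z_N^2+Z_*^2\big]\le2h(x)h(y)+2h(x)\,\E_y[\omega_N].
\end{equation}

\step{4}
Suppose that the two stopped paths meet, and that $n$ is so large that $\sigma<\tau_n$. Then $J$ is the least index with $s_J\ge\sigma$, and $\bar\beta(T_J)\in\beta[\sigma,s_J]$. Thus $Z_*\to h(W)$ as $N\to\infty$. The variable $Z_N$ does not depend on $N$, since it is the value of $Y$ at the first entrance time of $\bar\beta$ into $\beta[0,\tau_n]$. As $n\to\infty$ this time decreases to $\bar\sigma<\bar\tau$, so that $Z_N\to h(\bar W)$. We now let first $N\to\infty$ and then $n\to\infty$ in \eqref{almost}. Fatou's lemma gives \eqref{keyh}.
\end{proof}

\section{Proofs of Theorems \ref{T2}--\ref{T4}}\label{sec4}

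\subsection{Proof of Theorem \ref{T2}}

The lower bound is \eqref{low}. For the upper bound, consider the finite measure on $\Lambda$ given by
\[
m(\cdot)=\int_\Lambda dx\int_\Lambda dy\,\PP_{x,y}(\bar W\in\cdot).
\]
Interchanging the two motions shows that $\bar W$ may be replaced by $W$ in this definition. By \eqref{markov} and \eqref{keyG},
\begin{equation}\label{m}
|\Lambda|\,\fT(\Lambda)=\int dm\,v,\qquad\int m(dx)\,G(x,z)^2\le v(z)^2,\quad z\in\Lambda.
\end{equation}
Let $F\subset\Lambda$ be compact with $a=\int_Fdm\,v>0$. Put $\mu=v^{-1}\mathbf 1_F\,m$ and $k(x,z)=v(x)G(x,z)^2$. Then \eqref{m} gives
\begin{equation}\label{mu}
\iint\mu(dx)\mu(dz)\,k(x,z)\le\int d\mu\,v^2=a.
\end{equation}

It remains to replace $\mu$ by a function. For small $\epsilon>0$, let $f_\epsilon$ be the convolution of $\mu$ with the uniform probability density on the ball of radius $\epsilon$ about $0$. Then $\int dx\,f_\epsilon v^2\to a$ as $\epsilon\downarrow0$. Also, $\cI(f_\epsilon)=\iint d\mu\,d\mu\,k_\epsilon$, where $k_\epsilon(x,z)$ is the mean of $k$ over the product of the $\epsilon$-balls about $x$ and $z$.

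Off the diagonal we have $k_\epsilon\to k$, and the diagonal is $\mu\otimes\mu$-null by \eqref{mu}. The function $G(x,z)$ is at most $1/(4\pi|x-z|)$, and differs from it by a bounded amount on $F\times F$. Hence
\[
k_\epsilon(x,z)\le C_1|x-z|^{-2}\le C_2\big(1+k(x,z)\big),\qquad x,z\in F,
\]
with constants independent of $\epsilon$. By dominated convergence and \eqref{mu}, $\lim_{\epsilon\downarrow0}\cI(f_\epsilon)\le a$. Thus $\cS(\Lambda)\ge a$. We let $F\uparrow\Lambda$ and use \eqref{m} to conclude. \qed

\subsection{Proof of Theorem \ref{T3}}

We write $x=(x_1,x')$, $\Omega_\infty=\R\times\Omega$ and $\lambda=\lambda_1'(\Omega)$.

\step{1}
We first express the loss in terms of a random set whose definition does not involve the domain. For $t>0$, let $\sigma_t$ be the first entrance time of the unstopped motion $\beta$ into $\bar\beta[0,t]$. Put
\[
\Gamma_t=\bar\beta[0,t]\cup\beta[0,\sigma_t]
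\]
if $\sigma_t<\infty$, and $\Gamma_t=\R^3$ otherwise. For any open $\Lambda\ne\R^3$, the event $\{\Gamma_t\subset\Lambda\}$ occurs precisely when $t<\bar\tau$ and $\bar\beta[0,t]$ meets $\fB(\Lambda)$, that is, when $\bar\sigma\le t<\bar\tau$. Hence
\begin{equation}\label{tripod}
\E_{x,y}\big[v_\Lambda(\bar W)\big]=\int_0^\infty dt\,\PP_{x,y}(\Gamma_t\subset\Lambda).
\end{equation}

Let $\ell(\Gamma_t)$ be the length of the projection of $\Gamma_t$ onto the first axis. Define a measure on $(0,\infty)$ by
\[
\rho(\cdot)=\frac1{|\Omega|}\int_\Omega dy'\int_{\Omega_\infty}dx\int_0^\infty dt\,
\PP_{x,(0,y')}\big(\Gamma_t\subset\Omega_\infty,\ \ell(\Gamma_t)\in\cdot\big).
\]
Translating both starting points along the first axis translates $\Gamma_t$. If $\Gamma_t\subset\Omega_\infty$, then the translations that place it in $\Omega_L$ form an interval of length $(L-\ell(\Gamma_t))_+$. We integrate \eqref{tripod} with $\Lambda=\Omega_L$ over $x$ and $y$, and use \eqref{markov}. This gives
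\begin{equation}\label{rep}
\fT(\Omega_L)=\int\rho(d\ell)\,\Big(1-\frac\ell L\Big)_+.
\end{equation}
Thus $\fT(\Omega_L)$ is non-decreasing in $L$, and its limit is the total mass of $\rho$. By \eqref{tripod}, this limit equals
\begin{equation}\label{cformula}
c(\Omega)=\frac1{|\Omega|}\int_\Omega dy'\int_{\Omega_\infty}dx\,\E_{x,(0,y')}\big[v_{\Omega_\infty}(\bar W)\big],
\end{equation}
where $\bar W$ refers to the domain $\Omega_\infty$.

\step{2}
We show that $\rho$ has an exponential moment. Let $\tau$ and $\bar\tau$ be the exit times from $\Omega_\infty$. Put $M=\max_{s\le\tau}|\beta_1(s)-\beta_1(0)|$, and define $\bar M$ in the same way for $\bar\beta$. If $y_1=0$ and $\Gamma_t\subset\Omega_\infty$, then
\[
t<\bar\tau,\qquad|x_1|\le M+\bar M,\qquad\ell(\Gamma_t)\le2(M+\bar M).
\]
The law of $(M,\bar M,\bar\tau)$ does not depend on $x_1$. Integrating over $t$ and $x_1$, we get
\begin{equation}\label{expmom}
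\int\rho(d\ell)\,e^{\gamma\ell}\le\frac2{|\Omega|}\int_\Omega dx'\int_\Omega dy'\,
\E_{(0,x'),(0,y')}\Big[\bar\tau\,(M+\bar M)\,e^{2\gamma(M+\bar M)}\Big].
\end{equation}
Choose $a$ with $2\gamma<a<\lambda^{1/2}$. Since $\beta_1$ is independent of $\tau$, the reflection principle gives $\E[e^{aM}\mid\tau]\le4e^{a^2\tau}$. The spectral theorem gives $\int_\Omega dy'\,\PP_{(0,y')}(\tau>t)\le|\Omega|e^{-\lambda t}$. Therefore
\[
\int_\Omega dy'\,\E_{(0,y')}\big[(1+\tau)e^{aM}\big]<\infty.
\]
By the independence of $\beta$ and $\bar\beta$, the right-hand side of \eqref{expmom} is finite.

In particular, $c(\Omega)$ and $b(\Omega)=\int\rho(d\ell)\,\ell$ are finite. They are positive because $\rho\ne0$, by \eqref{rep} and Theorem \ref{T1}. Finally, \eqref{rep} gives
\[
0\le\fT(\Omega_L)-c(\Omega)+\frac{b(\Omega)}L=\frac1L\int\rho(d\ell)\,(\ell-L)_+
\le\frac{e^{-\gamma L}}{\gamma L}\int\rho(d\ell)\,e^{\gamma\ell},
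\]
which proves (i).

\step{3}
Domain monotonicity gives $v_{\Omega_L}(x)\le v'_\Omega(x')$. By \cite[Theorem 1.1(i)]{BH}, we have $\cT(\Omega_L)=L\cT'(\Omega)+O(1)$ as $L\to\infty$. Hence
\[
0\le\int_{\Omega_L}dx\,\big(v'_\Omega(x')^{5/2}-v_{\Omega_L}(x)^{5/2}\big)
\le\tfrac52\|v'_\Omega\|_\infty^{3/2}\big(L\cT'(\Omega)-\cT(\Omega_L)\big)=O(1).
\]
We obtain (ii) by taking $\Lambda=\Omega_L$ in Theorem \ref{T1} and letting $L\to\infty$.

\step{4}
In this step $v=v'_\Omega$, and all integrals are over $\Omega$. The variational characterisation of $\lambda$ and the planar version of \eqref{weak} give
\[
\lambda\int v^{5/2}\le\int|\nabla v^{5/4}|^2=\frac{25}{24}\int\nabla v\cdot\nabla v^{3/2}=\frac{25}{24}\int v^{3/2},
\qquad\lambda\int v^2\le\int|\nabla v|^2=\cT'(\Omega).
\]
By the second estimate and the Cauchy--Schwarz inequality, $\int v^{3/2}\le\lambda^{-1/2}\cT'(\Omega)$. Thus $48\int v^{5/2}\le50\lambda^{-3/2}\cT'(\Omega)$. The first inequality in (iii) now follows from (i) and (ii). The second is the Faber--Krahn inequality $\lambda|\Omega|\ge\pi j_0^2$. \qed

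\subsection{Proof of Theorem \ref{T4}}

In this section $v$, $G$, $W$ and $\bar W$ refer to the infinite cylinder $C=\R\times D_1$. We have
\begin{equation}\label{disc}
v(y)=\frac{1-|y'|^2}4,\qquad g(y):=\int_Cdz\,G(y,z)v(z)=\frac{3-4|y'|^2+|y'|^4}{64},
\end{equation}
because $g$ is the bounded solution of $-\Delta g=v$ that vanishes on $\partial C$. The constant $c$ is given by \eqref{cformula} with $\Omega=D_1$. The formula for $c'$ in \cite[Section 3]{BH}, combined with \eqref{markov}, reads
\begin{equation}\label{cprime}
c'=\int_Cdx\,\E_{x,0}\big[v(\bar W)\big].
\end{equation}

We start with the upper bounds. A point $w\in C$ lies in the unit ball with centre $(w_1,0)$, and this ball is contained in $C$. By domain monotonicity and Lemma \ref{A2},
\[
\int_Cdz\,G(w,z)^2\ge\frac{1-|w'|^2}{12\pi}=\frac{v(w)}{3\pi}.
\]
Integrating \eqref{keyG} over $z\in C$ and $x\in C$, we therefore get
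\begin{equation}\label{both}
\int_Cdx\,\E_{x,y}\big[v(W)+v(\bar W)\big]\le6\pi g(y).
\end{equation}
For $y=0$ this gives $c'\le6\pi g(0)=9\pi/32$.

Next, we average \eqref{both} over $y=(0,y')$ with $y'\in D_1$. The term with $\bar W$ contributes $c$. So does the term with $W$, because interchanging the two motions and translating along the axis gives
\[
\E_{(x_1,x'),(0,y')}\big[v(W)\big]=\E_{(-x_1,y'),(0,x')}\big[v(\bar W)\big].
\]
The mean of $g$ over $D_1$ is $1/48$. Hence $2c\le\pi/8$.

We turn to the lower bounds. The mean of $v^{5/2}$ over $D_1$ is $1/112$, so the lower bound for $c$ is a case of Theorem \ref{T3}(ii). For $c'$, take $\Lambda=(-L/2,L/2)\times D_1$. By \eqref{markov}, \eqref{tripod} and \eqref{cprime}, we have $c'\ge\E_0[\cD_\Lambda(\fB(\Lambda))]$. We apply \eqref{lowy} with $y=0$ and $f$ equal to a constant $a>0$, use Lemma \ref{A1}, and let $L\to\infty$. Monotone convergence in each of the two terms gives
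\[
c'\ge2a\,g(0)-\frac{\sqrt6\,a^2}{6\pi}\int_Cdx\,G(0,x)v(x)^{1/2}.
\]
By the Cauchy--Schwarz inequality and \eqref{disc}, the last integral is at most $(v(0)g(0))^{1/2}=\sqrt3/16$. Thus
\[
c'\ge\frac{3a}{32}-\frac{\sqrt2\,a^2}{32\pi}.
\]
The choice $a=3\pi/(2\sqrt2)$ yields $c'\ge9\pi/(128\sqrt2)$. \qed

\appendix
\section{Appendix}\label{app}

The first lemma was needed for the lower bounds, and the second for the upper bounds in Theorem \ref{T4}.

\begin{lemma}\label{A1}
If $\Lambda\subset\R^3$ is open with $|\Lambda|<\infty$, then
\[
\int_\Lambda dz\,G_\Lambda(x,z)^2\le\frac{(6v_\Lambda(x))^{1/2}}{12\pi},\qquad x\in\Lambda.
\]
\end{lemma}

\begin{proof}
By exhaustion and monotone convergence, we may assume that $\Lambda$ is bounded and smooth. For $t>0$, write
\[
V(t)=|\{z\colon\,G(x,z)>t\}|=\tfrac{4\pi}3r(t)^3.
\]
For almost every $t$, the level set $\Sigma_t=\{G(x,\cdot)=t\}$ is a smooth surface with $\int_{\Sigma_t}|\nabla G|=1$. The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality give
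\[
-V'(t)=\int_{\Sigma_t}\frac1{|\nabla G|}\ge\mathrm{area}(\Sigma_t)^2\ge\big(4\pi r(t)^2\big)^2.
\]
Hence the non-decreasing function $1/(4\pi r(t))$ has derivative at least $1$ almost everywhere. It follows that $\Phi(t)=1/(4\pi r(t))-t$ is non-decreasing.

Let $V_0$ be the function $V$ for the ball with centre $x$ and radius $R=(6v_\Lambda(x))^{1/2}$. For this ball $\Phi$ is the constant $1/(4\pi R)$. So $V(t)-V_0(t)$ has the sign of $1/(4\pi R)-\Phi(t)$, and can change sign only from positive to negative. Moreover,
\[
\int_0^\infty dt\,V(t)=v_\Lambda(x)=\frac{R^2}6=\int_0^\infty dt\,V_0(t).
\]
These two facts imply that
\[
\int_\Lambda dz\,G(x,z)^2=2\int_0^\infty dt\,tV(t)\le2\int_0^\infty dt\,tV_0(t)
=\frac1{4\pi}\int_0^Rdr\,\Big(1-\frac rR\Big)^2=\frac R{12\pi}.\qedhere
\]
\end{proof}

\begin{lemma}\label{A2}
If $B\subset\R^3$ is the unit ball about $0$ and $|x|=r<1$, then
\[
\int_Bdz\,G_B(x,z)^2=\frac1\pi\sum_{l=1}^\infty\frac{1-r^{2l}}{(2l-1)(2l+1)(2l+3)}\ge\frac{1-r^2}{12\pi}.
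\]
\end{lemma}

\begin{proof}
Let $r_-$ and $r_+$ be the smaller and the larger of $r$ and $s=|z|$, and let $\theta$ be the angle between $x$ and $z$. In terms of the Legendre polynomials $P_l$,
\[
G_B(x,z)=\frac1{4\pi}\sum_{l=0}^\infty r_-^l\big(r_+^{-l-1}-r_+^l\big)P_l(\cos\theta).
\]
By orthogonality,
\begin{align*}
4\pi\int_Bdz\,G_B(x,z)^2&=\sum_{l=0}^\infty\frac1{2l+1}\int_0^1ds\,s^2r_-^{2l}\big(r_+^{-l-1}-r_+^l\big)^2\\
&=\sum_{l=0}^\infty\Big(\frac{2r-(2l+1)r^{2l}}{(2l-1)(2l+3)}+\frac{r^{2l+2}}{2l+3}\Big).
\end{align*}
The terms that are linear in $r$ telescope to $0$. Collecting the even powers of $r$, we are left with
\[
\frac13-\sum_{l=1}^\infty\frac{4r^{2l}}{(2l-1)(2l+1)(2l+3)}.
\]
Both claims follow, because $\sum_{l\ge1}4/((2l-1)(2l+1)(2l+3))=\frac13$ and $r^{2l}\le r^2$.
\end{proof}

\end{document}
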